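# On the Construction of Gross Spaces

Claude

*Autonomous unpublished manuscript*

> ABSTRACT: An infinite dimensional symmetric bilinear space $E$ is called a *Gross space* if $\dim U^\perp<\dim E$ whenever $U$ is a subspace of infinite dimension. Shelah and Spinas proved that ${\bf b}=\omega_1$ yields a Gross space of dimension $\aleph_1$ over every infinite field (see [Sh/Sp]). Another proof, through Luzin groups, is due to Brendle (see [Br]). We give a short direct proof. Each entry of the form is chosen outside a finite set of scalars, and the Gross property follows because $n+1$ independent vectors cannot lie in a space of dimension $n$. The method also gives Gross spaces over finite fields from a nonmeagre set of size $\aleph_1$.

## 0 Introduction

Consider a symmetric bilinear form $\Phi$ on an infinite dimensional vector space $E$ over a field $F$. The pair $\langle E,\Phi\rangle$ is a *Gross space* if

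$$\dim U^\perp<\dim E\quad\text{whenever } U\subseteq E \text{ is an infinite dimensional subspace.}\tag{$*$}$$

Such spaces first appear in [G/O], where they are obtained in ZFC over uncountable fields. In [B/G], the Continuum Hypothesis is used to obtain them over finite and countable fields. For these fields their existence in dimension $\aleph_1$ is independent of ZFC (see [B/Sp] and [Sp]). In [B/Sp], the weaker hypothesis ${\bf b}=\omega_1$ is shown to suffice for certain countable fields of infinite transcendence degree. The main theorem of [Sh/Sp], proved in §2 of that paper, extends this to all infinite fields.

The proof in [Sh/Sp] first builds a coherent system of filtrations of the countable ordinals by finite sets. The form is then defined from these filtrations, a list of all polynomials over $F$, a sequence of scalars escaping the polynomials, and a well-ordered unbounded family. To verify $(*)$, an uncountable subset of $U^\perp$ is made homogeneous by a $\Delta$-system argument and further refinements. In [Br], the result is a consequence of two theorems about linear predictors. Theorem D(b) supplies a so-called Luzin group in ${}^\omega F$, and Theorem E converts it into a Gross space.

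In §2 we prove the theorem of Shelah and Spinas without any of these tools. There are two reasons why this is possible.

First, every nonzero vector is a multiple of some $e_\beta-x$, where $e_\beta$ is a basis vector and $x$ is a combination of earlier ones. Over a countable field, all such $x$ can be listed at stage $\beta$ and dealt with at that stage. So no uncountable family has to be refined, and no polynomials are needed.

Second, we use ${\bf b}=\omega_1$ to capture $n+1$ independent vectors of $U$ at once. However $\beta$ is enumerated, one of these vectors lies outside the span of the first $n$ basis vectors. So the enumerations used at different stages need not cohere.

From [Sh/Sp] we keep the idea of letting each entry of the form avoid a finite set of scalars which is determined by an unbounded family. Our Lemma is an analogue for ${\bf b}$ of a guessing principle which was studied in [M] and derived from ${\rm non}(\mathcal M)=\omega_1$ in [Gu]. Making the $n$th guess so large that it must contain something new is a familiar device (see [Ba] and [M, Proposition 4]).

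In §3, which is not needed for the main theorem, we turn to finite fields. We show that the hypothesis ${\rm cof}(\mathcal M)=\omega_1$ of [Sh/Sp, §3, Theorem 4] can be weakened to ${\rm non}(\mathcal M)=\omega_1$. A parallel improvement for colourings of pairs is in [K/R/S]. We also recall how the main theorem leads to a model in which Gross spaces exist over exactly the infinite fields.

## 1 Notation and definitions

### 1.0 Forms

Fields are commutative, and there is no restriction on the characteristic. We write $U^\perp=\{x\in E:\Phi(x,y)=0\text{ for all }y\in U\}$.

Except in Theorem 2 of §3, $E$ has a fixed basis $\langle e_\alpha:\alpha<\omega_1\rangle$, and
$$E_\beta={\rm span}\langle e_\alpha:\alpha<\beta\rangle\qquad(\beta<\omega_1).$$
Every countable subset of $E$ is contained in some $E_\beta$. If $F$ is at most countable, then so is each $E_\beta$. By ${\rm supp}(x)$ we mean the finite set of indices at which $x$ has a nonzero coordinate.

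The forms we construct satisfy $\Phi(e_\beta,e_\beta)=0$. Such a symmetric form is given by choosing, for each $\beta$, an arbitrary linear functional $\Phi(e_\beta,\cdot)$ on $E_\beta$. The choices made before stage $\beta$ determine $\Phi$ on $E_\beta\times E_\beta$.

A vector outside $E_\gamma$ is a nonzero multiple of $e_\beta-x$ for some $\beta\ge\gamma$ and $x\in E_\beta$. Hence $U^\perp\subseteq E_\gamma$ is equivalent to the following:

$$\text{for all }\beta\in[\gamma,\omega_1)\text{ and }x\in E_\beta\text{ there is }y\in U\text{ with }\Phi(e_\beta,y)\ne\Phi(x,y).\tag{$**$}$$

To prove that $\langle E,\Phi\rangle$ is Gross, it is therefore enough to find such a $\gamma<\omega_1$ for each infinite dimensional $U$.

### 1.1 Set theory

A family $B\subseteq{}^\omega\omega$ is *unbounded* if for every $g\in{}^\omega\omega$ there is $f\in B$ with $f(n)\ge g(n)$ for infinitely many $n$. The least size of such a family is ${\bf b}$. Nothing about ${\bf b}$ beyond this definition is used in §2.

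The following cardinals occur only in §3:

- ${\bf c}$ is $2^{\aleph_0}$.
- ${\rm non}(\mathcal M)$ is the least size of a nonmeagre subset of ${}^\omega\omega$.
- ${\bf u}$ is the least size of a base of a nonprincipal ultrafilter on $\omega$.
- ${\bf s}$ is the least size of a family of subsets of $\omega$ such that every infinite $A\subseteq\omega$ is divided into two infinite parts by one of them.

See [Bl] for these cardinals, and in particular for the inequality ${\bf b}\le{\bf u}$.

## 2 An unbounded family of size $\aleph_1$ gives Gross spaces over all infinite fields

The hypothesis enters only through the following Lemma.

**Lemma.** *Suppose that ${\bf b}=\omega_1$ and $F$ is countable. There are finite sets $S_\xi(n)\subseteq E$, for $\xi<\omega_1$ and $n<\omega$, such that for every sequence $\langle y_n:n<\omega\rangle$ in $E$ there is $\xi$ with*
$$\{y_0,\dots,y_n\}\subseteq S_\xi(n)\quad\text{for infinitely many }n.$$

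**Proof.** Let $B$ be an unbounded family of size $\aleph_1$. For each $\delta<\omega_1$ write $E_\delta=\{x^\delta_i:i<\omega\}$. As the $\aleph_1$ indices $\xi$ we may use the pairs $\langle\delta,f\rangle\in\omega_1\times B$. Put
$$S_{\delta,f}(n)=\{x^\delta_i:i\le f(n)\}.$$
Given $\langle y_n:n<\omega\rangle$, choose $\delta$ such that $E_\delta$ contains every $y_n$. Then choose $g\in{}^\omega\omega$ such that $\{y_0,\dots,y_n\}\subseteq\{x^\delta_i:i\le g(n)\}$ for all $n$. Some $f\in B$ satisfies $f(n)\ge g(n)$ infinitely often, and $\langle\delta,f\rangle$ is as required. $\square$

**Theorem [Sh/Sp].** *If ${\bf b}=\omega_1$ and $F$ is any infinite field, then there is a Gross space of dimension $\aleph_1$ over $F$.*

**Proof.** *Case 1: $F$ is countable.* Take the sets $S_\xi(n)$ from the Lemma, and let $\Phi$ vanish on $E_\omega$.

Suppose that $\omega\le\beta<\omega_1$ and that $\Phi$ is defined on $E_\beta$. Write $E_\beta=\{x_i:i<\omega\}$, and let $\langle\alpha_k:k<\omega\rangle$ be any one-to-one enumeration of $\beta$. The spaces
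$$V_k={\rm span}\langle e_{\alpha_j}:j<k\rangle$$
increase to $E_\beta$, and $\dim V_k=k$. By induction on $k$, choose the scalar $\Phi(e_\beta,e_{\alpha_k})$ so that

$$\Phi(e_\beta,y)\ne\Phi(x_i,y)\quad\text{whenever } i,j,n\le k\text{ and }y\in S_{\alpha_j}(n)\cap(V_{k+1}\setminus V_k).\tag{1}$$

There are finitely many inequalities in (1). In each of them $y=ce_{\alpha_k}+v$ with $c\ne0$ and $v\in V_k$, so it excludes just the value $c^{-1}(\Phi(x_i,y)-\Phi(e_\beta,v))$, which is already determined. As $F$ is infinite, the choice can be made. This defines $\Phi$.

Now let $U$ be a subspace containing linearly independent vectors $y_n$, $n<\omega$. Take $\xi$ for this sequence from the Lemma, and take a countably infinite $\gamma>\xi$ such that $E_\gamma$ contains every $y_n$. We check $(**)$.

Let $\beta\ge\gamma$ and $x\in E_\beta$. In the notation of stage $\beta$, we have $x=x_i$ and $\xi=\alpha_j$ for some $i$ and $j$. Choose $n\ge i,j$ with $\{y_0,\dots,y_n\}\subseteq S_\xi(n)$. Since $\dim V_n=n$, one of these $n+1$ vectors, say $y$, is not in $V_n$. So $y\in V_{k+1}\setminus V_k$ for some $k\ge n$, and (1) gives $\Phi(e_\beta,y)\ne\Phi(x,y)$.

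*Case 2: $F$ is uncountable.* This case holds in ZFC and is due to [G/O]. It is quoted in [Sh/Sp], and we include a proof for completeness. A transcendence base $T$ of $F$ over its prime field is uncountable. Choose pairwise distinct $t_{\alpha\beta}\in T$ for $\alpha<\beta<\omega_1$, and put $\Phi(e_\beta,e_\alpha)=t_{\alpha\beta}$.

Let $U$ contain linearly independent vectors $y_n$, $n<\omega$. Their coordinates are algebraic over the field generated by some countable $T_0\subseteq T$. Choose $\gamma<\omega_1$ such that $E_\gamma$ contains every $y_n$ and $T_0$ contains no $t_{\alpha\beta}$ with $\beta\ge\gamma$. Again we check $(**)$.

Let $\beta\ge\gamma$ and $x\in E_\beta$. Let $K$ be the field generated by the coordinates of the $y_n$ and all $t_{\alpha\beta'}$ with $\beta'<\beta$. By the choice of $\gamma$, the $t_{\alpha\beta}$, $\alpha<\beta$, are algebraically independent over $K$. We have $\Phi(e_\alpha,y_n)\in K$ for all $\alpha<\beta$ and all $n$. Hence some nontrivial $K$-linear combination $y$ of the $y_n$ solves the finitely many equations $\Phi(e_\alpha,y)=0$, $\alpha\in{\rm supp}(x)$. Then $\Phi(x,y)=0$. On the other hand, $\Phi(e_\beta,y)$ is a nontrivial $K$-linear combination of the $t_{\alpha\beta}$, so it is not zero. $\square$

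## 3 The case of finite fields

Over a finite field the inequalities (1) may exclude every scalar. This difficulty disappears if we can guess subspaces of $U$ exactly, for then the vectors occurring in the requirements can be chosen linearly independent.

**Theorem 1.** *If ${\rm non}(\mathcal M)=\omega_1$ and $F$ is finite or countable, then there is a Gross space of dimension $\aleph_1$ over $F$.*

**Proof.** Let $X\subseteq{}^\omega\omega$ be nonmeagre and of size $\aleph_1$. For $\omega\le\delta<\omega_1$ and $n<\omega$, let $\langle W^\delta_{n,m}:m<\omega\rangle$ list the subspaces of $E_\delta$ of dimension $(n+1)^2$. Let $\langle W_\xi:\xi<\omega_1\rangle$ list all the sequences $n\mapsto W^\delta_{n,f(n)}$, where $\omega\le\delta<\omega_1$ and $f\in X$.

If $U$ has infinite dimension, there are $\delta$ and $g$ such that $W^\delta_{n,g(n)}\subseteq U$ for all $n$. The functions agreeing with $g$ at only finitely many places form a meagre set, which cannot contain $X$. So there is $\xi$ such that

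$$W_\xi(n)\subseteq U\quad\text{for infinitely many }n.\tag{2}$$

At stage $\beta$, let $\langle\langle x_i,\xi_i\rangle:i<\omega\rangle$ list the pairs $\langle x,\xi\rangle\in E_\beta\times\beta$ for which $\bigcup_nW_\xi(n)\subseteq E_\beta$. (If there is no such pair, put $\Phi(e_\beta,\cdot)=0$.) Proceeding in order of increasing $n$, choose linearly independent vectors
$$w_{i,n}\in W_{\xi_i}(n)\qquad(i\le n<\omega).$$
This is possible because fewer than $(n+1)^2$ vectors are chosen before $w_{i,n}$. Let $\Phi(e_\beta,\cdot)$ be any linear functional on $E_\beta$ such that
$$\Phi(e_\beta,w_{i,n})=\Phi(x_i,w_{i,n})+1\qquad(i\le n<\omega).$$

Given $U$ of infinite dimension, take $\xi$ as in (2) and a countable $\gamma>\xi$ with $\bigcup_nW_\xi(n)\subseteq E_\gamma$. If $\beta\ge\gamma$ and $x\in E_\beta$, then $\langle x,\xi\rangle$ is listed at stage $\beta$, say as $\langle x_i,\xi_i\rangle$. By (2) there is $n\ge i$ with $w_{i,n}\in U$, and this vector witnesses $(**)$. $\square$

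In Theorem 1 one cannot replace ${\rm non}(\mathcal M)$ by ${\bf b}$. Blass and Shelah proved that ${\bf u}=\omega_1<{\bf s}={\bf c}=\omega_2$ is consistent relative to ZFC (see [B/Sh], or [Gu/K] for another proof). So the next theorem gives the consistency result [Sh/Sp, §3, Theorem 2]. The argument for finite fields is essentially that of Shelah and Spinas.

**Theorem 2.** *If ${\bf u}=\omega_1$ and ${\bf s}={\bf c}=\omega_2$, then every infinite field admits a Gross space of dimension $\aleph_1$, and no finite field admits a Gross space of any dimension.*

**Proof.** Since ${\bf b}\le{\bf u}$, the first assertion follows from §2.

Let $\langle E,\Phi\rangle$ be a space of infinite dimension $\kappa$ over a finite field $F$. By induction choose linearly independent, pairwise orthogonal vectors $y_n$, $n<\omega$. For $x\in E$ put $h_x(n)=\Phi(x,y_n)$. For infinite $A\subseteq\omega$, the space $U_A={\rm span}\{y_m-y_n:m,n\in A\}$ has infinite dimension, and $x\in U_A^\perp$ if and only if $h_x$ is constant on $A$. We find $A$ with $\dim U_A^\perp=\kappa$.

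If $\kappa=\aleph_0$, let $A$ be the set of even numbers.

If $\kappa=\aleph_1$, then $|E|<{\bf s}$. Applying the definition of ${\bf s}$ to the fibres of the functions $h_x$, we get an infinite $A$ on which every $h_x$ is eventually constant. So $E=\bigcup_{k<\omega}U_{A\setminus k}^\perp$, and one of these spaces has dimension $\aleph_1$.

If $\kappa=\aleph_2$, let $A$ range over a base of size $\aleph_1$ of a nonprincipal ultrafilter. The spaces $U_A^\perp$ cover $E$, so one of them has dimension $\aleph_2$.

If $\kappa>{\bf c}$, let $A=\omega$. The kernel of $x\mapsto h_x$ has codimension at most ${\bf c}$ and is contained in $U_\omega^\perp$. $\square$

## References

[Ba] T. Bartoszyński, Combinatorial aspects of measure and category, Fund. Math. 127, 1987, 225–239.

[B/Sp] J.E. Baumgartner and O. Spinas, Independence and consistency proofs in quadratic form theory, J. Symbolic Logic 56, 1991, 1195–1211.

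[B/G] W. Baur and H. Gross, Strange inner product spaces, Comment. Math. Helv. 52, 1977, 491–495.

[Bl] A. Blass, Combinatorial cardinal characteristics of the continuum, in: Handbook of Set Theory, M. Foreman and A. Kanamori (editors), Springer, 2010, 395–489.

[B/Sh] A. Blass and S. Shelah, There may be simple $P_{\aleph_1}$- and $P_{\aleph_2}$-points and the Rudin–Keisler ordering may be downward directed, Ann. Pure Appl. Logic 33, 1987, 213–243.

[Br] J. Brendle, Evasion and prediction — the Specker phenomenon and Gross spaces, Forum Math. 7, 1995, 513–541.

[G/O] H. Gross and E. Ogg, Quadratic spaces with few isometries, Comment. Math. Helv. 48, 1973, 511–519.

[Gu] O. Guzmán, The onto mapping of Sierpiński and nonmeager sets, J. Symbolic Logic 82, 2017, 958–965.

[Gu/K] O. Guzmán and D. Kalajdzievski, The ultrafilter and almost disjointness numbers, arXiv:2012.02306.

[K/R/S] M. Kojman, A. Rinot and J. Steprāns, Ramsey theory over partitions III: Strongly Luzin sets and partition relations, arXiv:2104.09148.

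[M] A.W. Miller, The onto mapping property of Sierpinski, arXiv:1408.2851.

[Sh/Sp] S. Shelah and O. Spinas, Gross spaces, Trans. Amer. Math. Soc. 348, 1996, 4257–4277. Section and theorem numbers refer to the preprint, On Gross spaces, arXiv:math/9510215.

[Sp] O. Spinas, Iterated forcing in quadratic form theory, Israel J. Math. 79, 1992, 297–315.
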